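# Large Work Extraction at Minimum Information Cost in Continuous Maxwell Demons

Claude

*Autonomous unpublished manuscript*

**A Maxwell demon that waits for a rare fluctuation can deliver much more work in one stroke than the Szilard engine. The continuous Maxwell demon (CMD) of Ribezzi-Crivellari and Ritort [1] does so, but it wastes part of its information, and the waste diverges when monitoring becomes continuous. Here we find the least information that any waiting demon needs to deliver a given work in a given mean time. For two states the solution is exact at every sampling interval. It is attained by a detector that gives no false alarms but misses a calibrated fraction of the events. This demon matches the work and power of the CMD with efficiency above 1/2, even in the continuous limit where the efficiency of the CMD is zero. Given more time, it delivers the largest possible work with efficiency arbitrarily close to one, whether or not the event is rare. For any finite network obeying detailed balance we determine the minimum loss within an explicit relative error that vanishes for long waits. For rare events the minimum loss is universal and equals $-k_BT\log(1-\mathcal P/\mathcal P_{max})$, where $\mathcal P$ is the power.**

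Consider a molecule that hops between two states of equilibrium probabilities $P_0>P_1$, with relaxation rate $R$. We set $k_BT=1$ and write $\phi=\log(P_0/P_1)$ and $h(x)=-x\log x-(1-x)\log(1-x)$. A demon that knows the molecule to be in state $i$ can extract the work $-\log P_i$. The Szilard demon (MD) acts after one reading. The CMD takes a reading every $\tau$ and acts when the outcome changes. Their mean works per cycle are

$$W_{MD}=h(P_1),\qquad W_{CMD}=W_{MD}+(P_0-P_1)\phi . \tag{1}$$

The main result of [1] is that $W_{CMD}$, although unbounded, stays below the information-content of the stored sequences,

$$I_{CMD}(\tau)\ge I_{CMD}(\infty)=W_{CMD}-\frac{P_0}{P_1}\log P_0-\frac{P_1}{P_0}\log P_1 . \tag{2}$$

The efficiency $\epsilon=W/I$ approaches one only as $P_1\to0$. At fixed $P_1$ it is largest for $\tau\to\infty$, where the power vanishes. It drops to zero for $\tau\to0$, where $I_{CMD}\sim-\log R\tau$.

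Later work extended the CMD to many states [2] and to first-passage triggers [3,4]. Garrahan and Ritort [5] studied mixtures of the MD and CMD protocols. These include an opportunistic demon (MaxW), which always waits for state 1 and gains the largest possible work, $-\log P_1$. Their analysis assumed $R\tau\gg1$, and they left open the optimization over finite $\tau$ and other stopping conditions. Sharper versions of $W\le I$ are known for given protocols [3,6,7], but they do not identify the protocol with the lowest cost.

Here we optimize over all demons that watch an undisturbed system and then perform one work stroke. The system may have any finite number of states, with equilibrium distribution $P$ and transition matrix $K$ over the interval $\tau$. Readings may be noisy, partial, adaptive or skipped, and the memory and stopping rule are arbitrary. We charge the demon the total information $I$ it acquires, which is the least net work needed to write and reset its memory [8,9]. For the CMD this is exactly the information-content used in [1] (Materials and methods).

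Let $t$ be the mean waiting time and $Q$ the distribution of the state at the moment the demon acts. Conservation of probability fixes the average distribution $\mu$ of the system during the wait:

$$\mu K-\mu=\frac{\tau}{t}(Q-P). \tag{3}$$

The normalized solution is unique. It is nonnegative only when $t$ is at least a minimum time $t_*$, which depends on $Q$. Every demon satisfies (Sec. S1 in Supp. Info.)

$$I-W\;\ge\;\Sigma_0\equiv\frac{t}{\tau}\Big[D(\mu\|P)-D(\mu K\|P)\Big], \tag{4}$$

where $D$ is the relative entropy. To catch the system in unusual states, the demon must know that those states are depleted while it waits. Thermal relaxation keeps destroying this knowledge, and the destruction is smallest when the knowledge stays constant.

For two states Eq. (4) can be saturated. Any work $W\le W_{MD}$ can be obtained without loss by running Szilard cycles part of the time. We therefore take $W=W_{MD}+\delta\phi$ with $0<\delta\le P_0$, and define

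$$x=P_1-\frac{\delta\,\tau}{t\,(1-e^{-R\tau})},\qquad x'=x+\frac{\delta\,\tau}{t}. \tag{5}$$

The work $W$ can be obtained in mean time $t$ if and only if $x\ge0$. The minimum information over all demons is then (Sec. S2)

$$I_{min}(W,t,\tau)=h(P_1)+\frac{t}{\tau}\big[h(x')-h(x)\big]. \tag{6}$$

We call the optimal device the reluctant demon. Its detector either stays silent or clicks, and a click reports the true state and triggers the stroke. After the first reading it clicks only in state 1, and only with probability $(x'-x)/[x'(1-x)]$. Each silent reading then brings the probability of state 1 back from $x'$ to $x$. In the continuous limit Eq. (6) becomes

$$I_{min}=W+\delta\,\log\frac{Rt+\delta/P_0}{Rt-\delta/P_1},\qquad Rt>\delta/P_1 . \tag{7}$$

Three consequences follow. First, the divergence of $I_{CMD}$ can be removed at no cost in work or power. At the work and waiting time of the CMD, and for every $\tau$,

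$$I_{min}\le 2W_{CMD}-W_{MD},\qquad\text{hence}\qquad \epsilon>\tfrac12 . \tag{8}$$

The bound on $I_{min}$ is reached as $\tau\to0$.

Second, high efficiency does not require rare events. For every $P_1$ and $\tau$, and every $W$ up to $-\log P_1$, the loss $I_{min}-W$ decays as $1/t$.

Third, no rescheduling of exact readings can achieve this. Suppose that a demon either reads the state of the molecule without error or skips the reading, and that it keeps its outcomes. However long it waits, it obeys (Sec. S3)

$$I-W\ge\frac{\delta}{P_1}\log\frac1{P_0}>\delta . \tag{9}$$

This class contains the CMD and the whole family of [5]. Table 1 compares them with the reluctant demon at $\phi\simeq1.4$, the edge of the range explored in the DNA hairpin experiments of [1].

**Table 1.** Values of Eqs. (1), (2), (7) and (9) at $P_1=0.2$.

| Demon | $W$ | $Rt$ | $I$ | $\epsilon$ |
|---|---|---|---|---|
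| CMD, $\tau\to0$ | 1.33 | 4.25 | $\infty$ | 0 |
| CMD, $\tau\to\infty$ | 1.33 | $\infty$ | 2.63 | 0.51 |
| MaxW, $\tau\to\infty$ | 1.61 | $\infty$ | 2.50 | 0.64 |
| Reluctant, $\tau\to0$ | 1.33 | 4.25 | 2.16 | 0.62 |
| Reluctant, $\tau\to0$ | 1.61 | 8 | 2.26 | 0.71 |
| Reluctant, $\tau\to0$ | 1.61 | 40 | 1.71 | 0.94 |

The gain is not an artifact of charging mutual information in place of the entropy of the record. Deterministic joint readings of many molecules approach the same values per molecule, with the cost counted as the Shannon entropy of the stored sequences, as in [1] (Sec. S5).

The construction extends to any network, with $R$ now the slowest relaxation rate. Let $\Sigma_{min}$ be the infimum of $I-W$ at given $Q$ and $t>t_*$, and let $\ell=-\log(1-t_*/t)$. Then (Sec. S4)

$$\Sigma_0\;\le\;\Sigma_{min}\;\le\;\Sigma_0\left(1+\frac{1+\ell/2}{Rt}\right). \tag{10}$$

The upper bound is met by a detector that clicks in state $i$ with the fixed probability $Q_i/(Q_i+\mu_it/\tau)$. It extracts the full work $-\sum_iQ_i\log P_i$.

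Suppose that the demon must always act in one target state $j$, so that $W=-\log P_j$. Let $\theta_i$ be the mean first-passage time from $i$ to $j$, and let $\theta=\sum_iP_i\theta_i$. Optimizing also over $\tau$ gives, for $t>\theta$,

$$\sum_iP_i\log\left(1+\frac{\theta_i}{t-\theta}\right)\;\le\;\Sigma_{min}\;\le\;\log\left(1+\frac{\theta}{t-\theta}\right). \tag{11}$$

The lower bound diverges as $t\to\theta$, so acting at the very first passage requires infinite information. The two bounds merge for rare events, $R\theta\to\infty$, at fixed $\theta/t$. In terms of the power $\mathcal P=W/t$ and its maximum for this target, $\mathcal P_{max}=W/\theta$,

$$\Sigma_{min}\;\longrightarrow\;-\log\left(1-\frac{\mathcal P}{\mathcal P_{max}}\right). \tag{12}$$

All details of the network drop out. Half of the maximum power costs one wasted bit per cycle, however large the work.

Several ingredients have precedents. Measurement noise is known to raise the efficiency of Brownian information engines [10,11]. The relaxation of relative entropy is known to measure both wasted memory [12] and the cost of holding a nonequilibrium distribution [13]. Equation (3), the minimum time $t_*$ and the state-dependent stopping probabilities come from the theory of stopping rules of Lovász and Winkler [14]. Random signals whose silence keeps a belief fixed appear in the economics of information [15,16]. To our knowledge, the contributions here are the optimum over all waiting demons, Eq. (6), its separation from exact readings, Eq. (9), and the network results, Eqs. (10–12).

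Finally, we state the limits of these results, which are purely theoretical. As in [1], the attainable values assume fast readings and reversible strokes, and $t$ excludes the duration of the stroke. Imperfect operations only increase the loss, so the lower bounds still hold. Demons that drive the system while they wait are not covered. Beyond two states we bracket the optimum but do not obtain it in closed form. The predicted work and waiting time could be tested in the hairpin setup by rejecting triggers at random. To save on information as well, the rejection must take place inside the detector, before a record is kept.

**Materials and methods**

The system is a finite irreducible Markov jump process with generator $L$, obeying detailed balance with respect to $P$. Distributions are row vectors, $K=e^{\tau L}$, and $R$ is the spectral gap of $-L$. The state at time $n\tau$ is $X_n$, and $X_0$ has law $P$.

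The demon has a discrete memory, initially blank, whose state after reading $n$ is $M_n$. Updates may be random and may depend on the past in any way. We only require that $X_{n+1}$ follows $K$ given $X_n$ and $M_n$. The memory signals a stop at some reading $N$, with $t=\tau\langle N\rangle$ finite and positive. It then retains $N$ and is left untouched until it is erased. The cycle time of [1] is $t+\tau$.

Let $\nu_n$ and $\mu_n$ be the laws of $X_n$ given $M_{n-1}$ and given $M_n$, respectively. The stroke restores the original energies and equilibrium. Its mean work therefore obeys [9,17]

$$W\le\langle D(\mu_N\|P)\rangle, \tag{13}$$

with equality for a reversible stroke. With $H$ the Shannon entropy, the acquired information is

$$I=\sum_{n\ge0}I_n,\qquad I_n=\big\langle \mathbf 1_{N\ge n}\,[H(\nu_n)-H(\mu_n)]\big\rangle . \tag{14}$$

By the second law for memories [8,9], update $n$ costs at least $I_n+H(M_{n-1})-H(M_n)$, and the final erasure costs at least $H(M_N)$. These costs add up to $I$.

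If the memory keeps a list of outcomes $Y_n$, then $I_n$ is the conditional mutual information $I(X_n;Y_n|Y_{<n})$. In that case $I$ is at most the entropy of the list, with equality when the outcomes are exact readings. Our lower bounds therefore also hold for the information-content of [1,5].

**References**

1. M. Ribezzi-Crivellari and F. Ritort, Nat. Phys. 15, 660 (2019).
2. P. Raux and F. Ritort, arXiv:2305.05029.
3. A. Archambault, C. Crauste-Thibierge, A. Imparato, C. Jarzynski, S. Ciliberto and L. Bellon, Phys. Rev. Lett. 135, 147101 (2025).
4. I. Neri, arXiv:2506.07175.
5. J. P. Garrahan and F. Ritort, Phys. Rev. E 107, 034101 (2023); arXiv:2104.12472.
6. Y. Ashida, K. Funo, Y. Murashita and M. Ueda, Phys. Rev. E 90, 052125 (2014).
7. N. Ruiz-Pino, L. Bellon and A. Prados, arXiv:2607.27299.
8. T. Sagawa and M. Ueda, Phys. Rev. Lett. 102, 250602 (2009).
9. J. M. R. Parrondo, J. M. Horowitz and T. Sagawa, Nat. Phys. 11, 131 (2015).
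10. G. Paneru et al., Nat. Commun. 11, 1012 (2020); arXiv:1911.09833.
11. A. Taghvaei, O. Movilla Miangolarra, R. Fu, Y. Chen and T. T. Georgiou, IEEE Control Syst. Lett. 6, 434 (2022).
12. S. Still, D. A. Sivak, A. J. Bell and G. E. Crooks, Phys. Rev. Lett. 109, 120604 (2012).
13. J. M. Horowitz and J. L. England, Entropy 19, 333 (2017).
14. L. Lovász and P. Winkler, "Efficient stopping rules for Markov chains", Proc. 27th ACM Symposium on Theory of Computing (1995).
15. J. C. Ely, Am. Econ. Rev. 107, 31 (2017).
16. Barilla, "When and what to learn in a changing world", arXiv:2510.17757.
17. M. Esposito and C. Van den Broeck, EPL 95, 40004 (2011).
18. C. T. Li and A. El Gamal, IEEE Trans. Inf. Theory 64, 6967 (2018); arXiv:1701.02827.

# Supplementary information

**S1: Lower bound for an arbitrary demon**

Write $\bar n=t/\tau$, $d(\mu)=D(\mu\|P)$ and $f(\mu)=d(\mu)-d(\mu K)$. Detailed balance, $K_{ij}/K_{ji}=P_j/P_i$, gives

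$$f(\mu)=\sum_{i,j}\mu_iK_{ij}\log\frac{\mu_iK_{ij}}{(\mu K)_jK_{ji}} . \tag{S1.1}$$

This is the relative entropy between two distributions that are both linear in $\mu$. Hence $f$ is convex and nonnegative, and $f(P)=0$.

Define $a_n(i)=\mathrm{Prob}(X_n=i,N\ge n)$ and $b_n(i)=\mathrm{Prob}(X_n=i,N>n)$. The event $N\ge n$ can be read from either $M_{n-1}$ or $M_n$, so

$$\langle\mathbf 1_{N\ge n}\nu_n\rangle=\langle\mathbf 1_{N\ge n}\mu_n\rangle=a_n .$$

Since $d+H$ is linear, Eq. (14) becomes $I_n=\langle\mathbf 1_{N\ge n}[d(\mu_n)-d(\nu_n)]\rangle$. Moreover $\nu_0=P$, and $\nu_n=\mu_{n-1}K$ whenever $N\ge n\ge1$. The sum telescopes:

$$\sum_{k\le n}I_k=\big\langle d(\mu_{\min(N,n)})\big\rangle+\Big\langle\sum_{k<\min(N,n)}f(\mu_k)\Big\rangle .$$

Let $n\to\infty$, using that $d$ is bounded, $f\ge0$ and $N$ is finite almost surely. Together with Eq. (13) this gives

$$I-W\ge\Big\langle\sum_{n<N}f(\mu_n)\Big\rangle, \tag{S1.2}$$

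with equality for reversible strokes.

Let $m=\sum_nb_n=\langle\sum_{n<N}\mu_n\rangle$. Its components add up to $\bar n$, and we set $\mu=m/\bar n$. Jensen's inequality bounds the right side of Eq. (S1.2) from below by $\bar nf(\mu)$, which is Eq. (4).

It remains to determine $\mu$. We have $a_0=P$, $a_{n+1}=b_nK$ and $\sum_n(a_n-b_n)=Q$. Summing over $n$ gives

$$P+mK=m+Q, \tag{S1.3}$$

which is Eq. (3). All entries of $K$ are positive, so the normalized solution is unique:

$$\mu=P+\frac{z}{\bar n},\qquad z=\sum_{k\ge0}(P-Q)K^k . \tag{S1.4}$$

With $t_*=\tau\max_i(-z_i/P_i)$ we have $\min_i\mu_i/P_i=1-t_*/t$. Hence $t\ge t_*$.

Two further relations are needed below. Let $W_Q=-\sum_iQ_i\log P_i$. Equation (13) gives $W\le W_Q-\langle H(\mu_N)\rangle\le W_Q$. Equation (3) gives

$$W_Q+\Sigma_0=H(P)+\bar n\,[H(\mu K)-H(\mu)] . \tag{S1.5}$$

**S2: Exact optimum for the two-state model**

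We identify a distribution with its weight on state 1. One interval maps $x$ to $x+(P_1-x)(1-e^{-R\tau})$. If $Q_1=P_1+\delta$, then $W_Q=W_{MD}+\delta\phi$, and Eq. (3) gives $\mu=x$ and $\mu K=x'$ as in Eq. (5).

Take any demon with work $W=W_{MD}+\delta\phi$. Since $W\le W_Q$, it has $Q_1-P_1\ge\delta$. Its average waiting distribution therefore lies in $[0,x]$, which requires $x\ge0$. The function $f$ is convex and has its minimum at $P_1$, so it is nonincreasing on $[0,P_1]$. Hence $I\ge W+\bar nf(x)$. By Eq. (S1.5) this lower bound is the right side of Eq. (6).

To attain it, let the detector stay silent with the probabilities below. Otherwise it reports the true state.

| | state 0 | state 1 |
|---|---|---|
| reading $n=0$ | $\delta/P_0$ | $\delta x/[(1-x)P_1]$ |
| readings $n\ge1$ | $1$ | $x(1-x')/[x'(1-x)]$ |

These numbers lie in $[0,1]$ because $\delta\le P_0$ and $0\le x<x'<P_1$. By induction,

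$$b_n=\frac{\delta}{1-x}\left(\frac{1-x'}{1-x}\right)^n(1-x,\;x). \tag{S2.1}$$

Summing over $n$ gives $\langle N\rangle=\delta/(x'-x)=t/\tau$. State 0 is reported only at the first reading, so $Q_0=P_0-\delta$. Clicks identify the state, so a reversible stroke yields $W_Q=W$. Finally, $\mu_n=x$ for every $n<N$, so Jensen's inequality is an equality. This proves Eq. (6).

For $\tau\to0$ we have $x\to P_1-\delta/(Rt)$ and $\bar n[h(x')-h(x)]\to\delta\log[(1-x)/x]$. This gives Eq. (7). At fixed $\tau$ and large $t$, $f(x)=O((x-P_1)^2)=O(t^{-2})$, so the loss $\bar nf(x)$ is $O(1/t)$.

The CMD has $\delta=P_0-P_1$ and $\bar n=(P_0/P_1+P_1/P_0)/(1-e^{-R\tau})$. Equation (5) then gives, for every $\tau$,

$$x=\frac{P_1^2}{P_0^2+P_1^2},\qquad \log\frac{1-x}{x}=2\phi . \tag{S2.2}$$

Concavity of $h$ implies $\bar n[h(x')-h(x)]\le\delta\log[(1-x)/x]=2\delta\phi$. Therefore $I_{min}\le W_{MD}+2\delta\phi=2W_{CMD}-W_{MD}$, which is Eq. (8).

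**S3: Unavoidable loss with exact readings**

Let the demon decide when to read and when to stop, using its stored outcomes and coin tosses. Let $x_n$ be its probability for state 1 after reading $n$, and $x_n'$ the same probability one interval later. Equation (S1.3) reads

$$Q_1-P_1=\Big\langle\sum_{n<N}(x_n'-x_n)\Big\rangle . \tag{S3.1}$$

Intervals before the first exact reading contribute nothing to Eq. (S3.1) or to Eq. (S1.2). Group the remaining intervals into stretches. Each stretch runs from an exact reading to the next one, or to the stop.

A stretch that starts with outcome 1 contributes a nonpositive amount to Eq. (S3.1) and a nonnegative amount to Eq. (S1.2).

In a stretch that starts with outcome 0, the probability rises from 0 to some $u\le P_1$. It contributes $u$ to Eq. (S3.1) and $d(0)-d(u)$ to Eq. (S1.2). Since $d$ is convex and $d(P_1)=0$,

$$d(0)-d(u)\ge\frac{u}{P_1}\,d(0)=\frac{u}{P_1}\log\frac1{P_0} .$$

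Adding the stretches and using $Q_1-P_1\ge\delta$ proves Eq. (9). The MaxW demon attains it as $\tau\to\infty$.

**S4: General networks and the rare-event limit**

Fix $Q$ and $t>t_*$. Take $\mu$ from Eq. (S1.4), and set $m=\bar n\mu$ and $v=m+Q$. Let the detector click in state $i$ with probability $\kappa_i=Q_i/v_i$ at every reading. This is the local stopping rule of [14].

With $A=\mathrm{diag}(1-\kappa)K$ we have $a_n=PA^n$. Every row sum of $A^2$ is below one, so $\sum_na_n=P(1-A)^{-1}$. Equation (S1.3) says that $v=P+vA$, hence $\sum_na_n=v$. It follows that the final distribution is $v_i\kappa_i=Q_i$, that $\sum_nb_n=m$, and that the mean waiting time is $t$. The work is $W_Q$.

For a nonnegative vector $a$ of total weight $|a|$, let $\hat H(a)=|a|H(a/|a|)$. Clicks leave no uncertainty, so $I_n=\hat H(a_n)-\hat H(b_n)$. This is $|a_n|$ times the mutual information of a fixed channel with input $a_n/|a_n|$. Mutual information is concave in the input, so

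$$I\le\hat H(v)-\hat H(m).$$

Since $v=P+\bar n\mu K$, Gibbs' inequality gives

$$\hat H(v)\le-\sum_iv_i\log(\mu K)_i=H(P)+D(P\|\mu K)+\bar nH(\mu K).$$

Combining these with Eq. (S1.5),

$$I-W\le\Sigma_0+D(P\|\mu K). \tag{S4.1}$$

We now bound the last term. For $0\le s\le\tau$ let $\rho_s=\mu e^{sL}$, $g_i=(\rho_s)_i/P_i$ and $y_i=\sqrt{g_i}$. By detailed balance each $g_i$ is an average of the initial values $\mu_k/P_k$, so $g_i\ge1-t_*/t=e^{-\ell}$. The relaxation rate $\sigma_s=-\partial_sD(\rho_s\|P)$ satisfies

$$\sigma_s=\tfrac12\sum_{i\ne k}P_iL_{ik}(g_i-g_k)\log\frac{g_i}{g_k}\;\ge\;2\sum_{i\ne k}P_iL_{ik}(y_i-y_k)^2\;\ge\;4R\,\mathrm{Var}_P(y). \tag{S4.2}$$

The first inequality holds because the logarithmic mean of $y_i$ and $y_k$ is at most their arithmetic mean. The second is the variational definition of the spectral gap.

Next, because $\sum_iP_ig_i=1$,

$$D(P\|\rho_s)=\sum_iP_i\big[(y_i-1)^2+2(y_i-1-\log y_i)\big].$$

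For $y\ge1$ we have $y-1-\log y\le(y-1)^2/2$. For $y<1$, comparing the power series in $1-y$ gives $y-1-\log y\le(y-1)^2(\tfrac12-\log y)$. Each bracket is therefore at most $(2+\ell)(y_i-1)^2$.

Let $\bar y=\sum_iP_iy_i$, which lies in $[0,1]$. Then $\sum_iP_i(y_i-1)^2=2(1-\bar y)\le2(1-\bar y^2)=2\,\mathrm{Var}_P(y)$. With Eq. (S4.2),

$$D(P\|\rho_s)\le\frac{1+\ell/2}{R}\,\sigma_s .$$

The left side is nonincreasing in $s$, and $\int_0^\tau\sigma_s\,ds=f(\mu)=\tau\Sigma_0/t$. Integrating over $s$ yields

$$D(P\|\mu K)\le\frac{1+\ell/2}{Rt}\,\Sigma_0 . \tag{S4.3}$$

Equations (4), (S4.1) and (S4.3) prove Eq. (10).

Now concentrate $Q$ on state $j$ and let $\tau\to0$ at fixed $t>\theta$. The vector $\tau z$ tends to $\zeta=\int_0^\infty(P-Q)e^{sL}ds$, the unique solution of $\zeta L=Q-P$ whose components sum to zero. The first-passage times obey $\theta_j=0$ and $\sum_kL_{ik}\theta_k=-1$ for $i\ne j$. By detailed balance, $\zeta_i=P_i(\theta_i-\theta)$ solves the equation for $i\neq j$. The remaining component follows because both sides sum to zero. Thus $t_*\to\theta$ and

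$$\mu_i\to P_i\,\frac{t-\theta+\theta_i}{t}>0 .$$

Using $t\mu L=Q-P$ in the limit,

$$\Sigma_0\to\sum_i(P_i-Q_i)\log\frac{\mu_i}{P_i}=\sum_iP_i\log\Big(1+\frac{\theta_i}{t-\theta}\Big), \tag{S4.4}$$

$$\Sigma_0+D(P\|\mu K)\to-\log\frac{\mu_j}{P_j}=-\log\Big(1-\frac{\theta}{t}\Big). \tag{S4.5}$$

A demon with interval $\tau$ is also a demon with interval $\tau/k$ that skips readings, with the same $W$, $I$, $Q$ and $t$. Letting $k\to\infty$ shows that Eq. (S4.4) is a lower bound for every $\tau$. Equations (S4.1) and (S4.5) give the upper bound, which proves Eq. (11).

By Eq. (S4.3), the ratio of the two bounds is at most $1+(1+\ell/2)/(Rt)$, with $\ell=-\log(1-\theta/t)$. It tends to one as $R\theta\to\infty$ at fixed $\theta/t$, which proves Eq. (12).

**S5: Two ways to operate the memory at cost $I$**

The first way uses a single molecule and the standard reversible measurement [8,9]. At each reading a fresh memory cell starts in its silent state. While the molecule is in state $i$, the cell is expanded isothermally until its click state has the prescribed probability. Its barrier is then raised and its levels are made equal.

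This expansion yields the mean work $H(Y_n|X_n,Y_{<n})$. Erasing the complete record after the stroke costs $\sum_nH(Y_n|Y_{<n})$. The net expense is $\sum_nI(X_n;Y_n|Y_{<n})=I$.

The second way draws no work from the measurement and uses only deterministic readings. It rests on the conditional form of the strong functional representation lemma [18, Theorem 1 and the remark after it]. For finite random variables $(X,Y,U)$ there is a variable $Z$, independent of $(X,U)$, such that $Y$ is a function of $(X,U,Z)$ and, in bits,

$$H(Y|U,Z)\le J+\log_2(J+1)+4,\qquad J=I(X;Y|U). \tag{S5.1}$$

Take $B$ independent molecules, each with the detector of Sec. S2 or S4. A molecule that has clicked gives a fixed dummy outcome from then on. At reading $n$, apply Eq. (S5.1) with $X$ the $B$ states, $Y$ the $B$ outcomes and $U$ all earlier outcomes, so that $J=BI_n/\log2$. Use an independent $Z_n$ for each $n$. This leaves the joint law of states and outcomes unchanged.

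Given the codebook $Z=(Z_n)$, every reading is deterministic. The entropy that reading $n$ adds to the record, per molecule, is at most $I_n+O(B^{-1}\log B)$. It is also at most the single-molecule value $H(Y_n|Y_{<n})$. These last values sum to $H(N,X_N)$, which is finite because $\langle N\rangle$ is finite. Dominated convergence gives

$$\limsup_{B\to\infty}\frac{H(\text{record}\,|\,Z)}{B}\le\sum_nI_n=I . \tag{S5.2}$$

For almost every codebook the clicks remain truthful. Averaged over codebooks, the work and waiting time per molecule are exactly $W$ and $t$. A molecule that has clicked leaves its batch and may join another.

The mean of the triple (work, time, record entropy) lies in the convex hull of its values over codebooks. By Carathéodory's theorem, at most four fixed codebooks, used in fixed proportions, reproduce it. No random numbers have to be generated or erased during operation. The values in Eqs. (6–8) and the upper bounds in Eqs. (10–11) are therefore approached with the Shannon entropy of the stored sequences as the only cost.
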